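\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sI}{\sqrt{-1}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\re}{\mathrm{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Archimedean test vectors for $GL(3)\times GL(2)$]
{Archimedean test vectors for $GL(3)\times GL(2)$ by the density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirano, Ishii and Miyazaki proved that the archimedean $L$-factor for
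$GL(3)\times GL(2)$ is the zeta integral of a single pair of $K$-finite
Whittaker functions. We give a short proof, which also shows that the
Whittaker function on $GL(2)$ can be any non-zero one. Together with a
theorem of Jacquet, one step of the proof gives the same result for
$GL(n+1)\times GL(n)$.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Jacquet and Langlands \cite{JL,J72}, the usual way to
identify an archimedean zeta integral with an $L$-factor has been to choose
vectors in suitable $K$-types, find their Whittaker functions, and
integrate. Hirano, Ishii and Miyazaki \cite{HIM} carried this out for
$GL(3)\times GL(2)$. They solve the differential equations for the Whittaker
functions at the minimal $K$-types, construct test vectors from the
solutions, and evaluate the resulting Mellin--Barnes integrals in fourteen
cases.

In this article we let irreducibility choose the vectors. We obtain the main
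theorem of \cite{HIM} in the following stronger form, where Whittaker
functions are $K$-finite, of moderate growth, and independent of $s$.

\begin{mainthm}
Suppose that $F=\bR$ or $\bC$, and that $\Pi$ and $\Pi'$ are irreducible
generalized principal series representations of $GL(3,F)$ and $GL(2,F)$.
For every non-zero Whittaker function $W'$ for $\Pi'$, there is a Whittaker
function $W$ for $\Pi$ such that
\[
Z(s,W,W')=L(s,\Pi\times\Pi').
\]
\end{mainthm}

The idea is that $\mathfrak{sl}(n,F)$ and the maximal compact subgroup
already act irreducibly on an irreducible Harish-Chandra module of $GL(n,F)$,
while they fix the factor $|\det|^s$. By Jacobson's density theorem, any
linear map on a finite dimensional subspace is then induced by an operator
which can be moved across a zeta integral without introducing $s$. We use
this twice. It turns one product of Tate integrals into a convolution identity
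for every Whittaker function (Proposition \ref{prop:eigen}), and it turns a
finite sum of zeta integrals into a single one (Lemma \ref{lem:single}).
After that, two changes of variables reduce the theorem to three gamma
integrals.

Part \ref{part:1} contains the two facts on Whittaker functions that we need,
and Part \ref{part:2} contains the proof of the theorem. The proof quotes
no result of \cite{HIM}, and no theorem on Rankin--Selberg or
Godement--Jacquet integrals. Apart from basic representation theory, it
quotes the standard construction of Whittaker models by Jacquet integrals.
It does not produce the closed formulas for Whittaker functions and test
vectors in \cite{HIM}, which have their own uses.

The closest earlier work is Jacquet's \cite{J09}. The Godement sections of
\S\ref{sec:lift} and the two changes of variables in \S\ref{sec:rec} are
taken from there; we include their proofs. Ishii and Miyazaki \cite{IM}
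combined these tools with convolution identities to treat minimal $K$-types of
principal series, and Humphries \cite{Hu} did so for newforms. The reduction
to Tate integrals in \S\ref{sec:eigen} goes back to Godement and Jacquet
\cite{GJ}; see Lin \cite{Lin} for test functions for their integrals.
Our contribution is the use of the density theorem, which replaces the
computations with $K$-types.

The existence of a single pair $(W,W')$ is stated in \cite{HIM,IM} as an
expectation for $GL(n+1)\times GL(n)$. Besides the cases above, it was known
for $n=1$ by \cite{JL} and Popa \cite{Po}, and for spherical representations
over $\bR$ by Stade \cite{St}. In the appendix we deduce it for all $n$ from
Lemma \ref{lem:single} and Jacquet's theorem on finite sums of zeta integrals.
That theorem is used only in the appendix.

\part{Whittaker functions}\label{part:1}

\section{Basic objects}

\subsection{Notation}

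Let $F$ be $\bR$ or $\bC$, and put $c=[F:\bR]$ and $|t|_F=|t|^c$. Let
\[
\psi(t)=\exp(2\pi\varepsilon\sI\,\tr_{F/\bR}t),\qquad \varepsilon\in\{\pm1\}.
\]
All statements are made for both signs, so $\psi$ and $\overline\psi$ may be
interchanged. We write $|X|$ for the Euclidean norm of a matrix $X$. Let
$\cS_{m,n}$ be the space of standard Schwartz functions
$P(X)e^{-c\pi|X|^2}$ on $m\times n$ matrices over $F$, where $P$ is a
polynomial in the entries and their conjugates. The Fourier transform
$\widehat\phi(y)=\int_{F^n}\phi(x)\psi(-yx)\,dx$ maps $\cS_{n,1}$ onto
$\cS_{1,n}$.

Let $G_n=GL(n,F)=N_nA_nK_n$ be the Iwasawa decomposition. Here $N_n$ is upper
triangular unipotent, $A_n$ consists of the $a=\diag(a_1,\dots,a_n)$ with
$a_i>0$, and $K_n$ is $O(n)$ or $U(n)$. Let $B_n$ be the upper triangular
subgroup and $e_n=(0,\dots,0,1)$. For $u\in N_n$, $g\in G_n$, $s\in\bC$ and a
character $\chi$ of $F^\times$, we put
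\begin{gather*}
\psi(u)=\psi(u_{12}+\dots+u_{n-1,n}),\qquad \iota(g)=\diag(g,1)\in G_{n+1},\\
\|g\|=|g|+|g^{-1}|,\qquad \chi_s(g)=\chi(\det g)|\det g|_F^s .
\end{gather*}
The normalization of Haar measures does not affect the theorem, and we choose
them compatibly. Compact groups have volume $1$. By Cramer's rule, for a
rapidly decreasing function $\Psi$ on $n\times n$ matrices,
\begin{equation}\label{eq:conv1}
\int_{G_n}|\Psi(h)|\,\|h\|^r|\det h|_F^{\sigma}\,dh<\infty
\end{equation}
when $\sigma$ is large in terms of $r$ and $n$. The left side is then a
continuous seminorm on the Schwartz space.

\subsection{Generalized principal series representations}\label{sec:gps}

For $\nu\in\bC$ and $d\in\bZ$, let $\omega_{(\nu,d)}(t)=(t/|t|)^d|t|_F^\nu$.
The principal series $I(\omega_{(\nu_1,d_1)},\dots,\omega_{(\nu_n,d_n)})$
consists of functions on $G_n$ with $f(bg)=\mu(b)f(g)$ for $b\in B_n$, where
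\[
\mu(b)=\prod_{i=1}^n\omega_{(\nu_i,d_i)}(b_{ii})\,|b_{ii}|_F^{(n+1-2i)/2}.
\]
For $F=\bR$ and an integer $\kappa\ge2$, the essentially discrete series
$D_{(\nu,\kappa)}$ is the subrepresentation
\begin{equation}\label{eq:ds}
D_{(\nu,\kappa)}\subset
I(\omega_{(\nu+(\kappa-1)/2,\,0)},\ \omega_{(\nu-(\kappa-1)/2,\,\kappa)})
\end{equation}
formed by the $SO(2)$-weights $q$ with $|q|\ge\kappa$ \cite[\S5]{JL}. Its twist
by $\omega_{(\nu',d)}$ is $D_{(\nu+\nu',\kappa)}$.

A generalized principal series representation is one obtained by normalized
parabolic induction from blocks $\sigma_1,\dots,\sigma_l$, each of which is a
character of $F^\times$ or some $D_{(\nu,\kappa)}$. \emph{From now on $\Pi$,
$\Pi'$ and $\Pi_0$ denote irreducible generalized principal series
representations.}

Let $\Gamma_\bR(s)=\pi^{-s/2}\Gamma(s/2)$ and
$\Gamma_\bC(s)=2(2\pi)^{-s}\Gamma(s)=\Gamma_\bR(s)\Gamma_\bR(s+1)$. The
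$L$-factor defined by the Langlands parameters is the product
$L(s,\Pi\times\Pi')=\prod_{i,j}L(s,\sigma_i\times\sigma_j')$ over the blocks.
It is symmetric, it satisfies $L(s,\Pi\times\chi)=L(s,\Pi\otimes\chi)$ for a
character $\chi$, and
\begin{align*}
L(s,\omega_{(\nu,d)})&=\Gamma_F(s+\nu+|d|/c)
 \qquad(\text{with $d\in\{0,1\}$ if $F=\bR$}),\\
L(s,D_{(\nu,\kappa)})&=\Gamma_\bC\bigl(s+\nu+\tfrac{\kappa-1}2\bigr),\\
L(s,D_{(\nu,\kappa)}\times D_{(\nu',\kappa')})
 &=\Gamma_\bC\bigl(s+\nu+\nu'+\tfrac{\kappa+\kappa'-2}2\bigr)
   \Gamma_\bC\bigl(s+\nu+\nu'+\tfrac{|\kappa-\kappa'|}2\bigr).
\end{align*}
Put $p_d(t)=\overline t^{\,d}$ for $d\ge0$ and $p_d(t)=t^{-d}$ for $d<0$.
With $d^\times t$ suitably normalized, Euler's integral gives, for all $d\in\bZ$,
\begin{equation}\label{eq:tate}
\int_{F^\times}p_d(t)e^{-c\pi|t|^2}\omega_{(\nu,d)}(t)|t|_F^s\,d^\times t
=\Gamma_F(s+\nu+|d|/c)\qquad(\re(s)\gg0).
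\end{equation}

For a representation $\Pi_0$ of $G_n$ and a character $\chi$, let
$\Pi_0\boxplus\chi$ be the induced representation of $G_{n+1}$ on functions with
\begin{equation}\label{eq:ind}
f\Bigl(\begin{pmatrix}m&0\\ *&z\end{pmatrix}g\Bigr)
=|\det m|_F^{-1/2}\chi_{n/2}(z)\,\Pi_0(m)f(g)
\qquad(m\in G_n,\ z\in F^\times).
\end{equation}
An irreducible induced representation does not depend on the order of its
blocks \cite[Corollary 2.8]{SV}. Hence, if a block of a representation $\Pi$ of
$G_{n+1}$ is a character $\chi$, then $\Pi\simeq\Pi_0\boxplus\chi$, where
$\Pi_0$ is induced from the other blocks. This $\Pi_0$ is irreducible because
induction is exact, and
\begin{equation}\label{eq:Lmult}
L(s,\Pi\times\Pi')=L(s,\Pi'\times\chi)\,L(s,\Pi_0\times\Pi').
\end{equation}

\subsection{Whittaker functions}\label{sec:wh}

Let $\Pi$ be a representation of $G_n$, and let $V_\Pi\subset V_\Pi^\infty$ be
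its spaces of $K_n$-finite and smooth vectors. Up to a scalar there is a unique
non-zero continuous linear form $\lambda$ on $V_\Pi^\infty$ with
$\lambda\circ\Pi(u)=\psi(u)\lambda$ for $u\in N_n$. We put
\[
W_v(g)=\lambda(\Pi(g)v),\qquad \Wh(\Pi,\psi)=\{W_v\mid v\in V_\Pi\}\simeq V_\Pi .
\]
By the multiplicity one theorem \cite{Sh,W83}, this is the space of
$K_n$-finite Whittaker functions of moderate growth used in \cite{HIM}.

Let $H_\Pi$ be the completion of $V_\Pi^\infty$ for a Sobolev norm of order so
large that $\lambda$ is continuous. It is a Hilbert representation whose space
of $K_n$-finite vectors is $V_\Pi$. The operator norm of $\Pi(g)$ on it is
$O(\|g\|^r)$ for some $r$, so $W_v(g)\ll\|g\|^r\|v\|$. For the matrix unit
$E_{i,i+1}$ we have
$W_{\Pi(E_{i,i+1})v}(a)=2\pi c\varepsilon\sI\,(a_i/a_{i+1})W_v(a)$.
Iterating this, we find for each $j\geq0$ a continuous seminorm $q_j$ on
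$V_\Pi^\infty$ such that
\begin{equation}\label{eq:decay}
|W_v(ak)|\le q_j(v)\,\|a\|^r\prod_{i<n}(1+a_i/a_{i+1})^{-j}
\qquad(a\in A_n,\ k\in K_n).
\end{equation}
We shall combine this estimate with the elementary inequality
\begin{equation}\label{eq:xi}
1+a_i\le\xi(a):=(1+a_n)\prod_{l<n}(1+a_l/a_{l+1})\qquad(1\le i\le n).
\end{equation}

\section{Whittaker functions on $GL(n,F)$ as eigenfunctions}\label{sec:eigen}

Let $\cA_n$ be the free associative $\bC$-algebra with $1$ on the disjoint
union of the sets $\mathfrak{sl}(n,F)$ and $K_n$. It acts on $V_\Pi$ for every
representation $\Pi$ of $G_n$.

\begin{lem}\label{lem:density}
If $U$ is a finite dimensional subspace of $V_\Pi$, then every linear map
$U\to V_\Pi$ is the restriction of $\Pi(\alpha)$ for some $\alpha\in\cA_n$.
\end{lem}

\begin{proof}
The center of $\mathfrak{gl}(n,F)$ acts by scalars, so $V_\Pi$ is a simple
$\cA_n$-module. An endomorphism of this module preserves the finite dimensional
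$K_n$-isotypic components. It therefore has an eigenvalue, and is a scalar.
For a simple module with only scalar endomorphisms, the assertion is Jacobson's
density theorem \cite[Chapter XVII, \S3]{La}.
\end{proof}

\begin{prop}\label{prop:eigen}
Let $\Pi$ be an irreducible principal series representation of $G_n$, or let
$n=2$ and $\Pi=D_{(\nu,\kappa)}$. For every $W\in\Wh(\Pi,\psi)$ and every
character $\chi$, there is $\Psi\in\cS_{n,n}$ such that, for $\re(s)\gg0$,
\[
\int_{G_n}W(gh)\Psi(h)\chi_{s+(n-1)/2}(h)\,dh=L(s,\Pi\times\chi)\,W(g)
\qquad(g\in G_n).
\]
\end{prop}

\begin{proof}
After twisting $\Pi$ and $W$ by $\chi$, we may assume $\chi=1$. We may also
assume $W=W_v$ with $v\ne0$. Realize $\Pi$ in
$I(\omega_{(\nu_1,d_1)},\dots,\omega_{(\nu_n,d_n)})$, taking $d_i\in\{0,1\}$
for a real principal series, and using \eqref{eq:ds} for $D_{(\nu,\kappa)}$.
In all cases
\[
L(s,\Pi)=\prod_{i=1}^n\Gamma_F(s+\nu_i+|d_i|/c).
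\]
We take the order of the Sobolev norm so large that $f\mapsto f(1_n)$ is also
continuous on $H_\Pi$. By \eqref{eq:conv1}, for $s$ in a fixed right half-plane,
\[
T_s(\Psi)=\int_{G_n}\Psi(h)|\det h|_F^{s+(n-1)/2}\,\Pi(h)\,dh
\]
is a bounded operator on $H_\Pi$ which depends continuously on the Schwartz
function $\Psi$. If $|\det g|_F=1$, then
\[
\Pi(g)T_s(\Psi)=T_s\bigl(\Psi(g^{-1}\,\cdot\,)\bigr),\qquad
T_s(\Psi)\Pi(g)=T_s\bigl(\Psi(\,\cdot\,g^{-1})\bigr).
\]
Functions in $\cS_{n,n}$ are $K_n$-finite on both sides, and $\cS_{n,n}$ is
stable under the left and right actions of $K_n$ and $\mathfrak{sl}(n,F)$.
Hence these identities and their derivatives give the following for
$\Psi\in\cS_{n,n}$.
\begin{enumerate}
\item[(a)] The image of $T_s(\Psi)$ lies in a finite sum $U_\Psi$ of
$K_n$-isotypic components of $V_\Pi$, which is independent of $s$.
\item[(b)] For $\alpha,\beta\in\cA_n$, there is $\Psi'\in\cS_{n,n}$,
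independent of $s$, such that $\Pi(\alpha)T_s(\Psi)\Pi(\beta)=T_s(\Psi')$
on $V_\Pi$.
\end{enumerate}

We now compute one matrix entry of one such operator. Let
$\Psi_0(X)=P(X)e^{-c\pi|X|^2}$, where $P(X)=\prod_ip_{d_i}(X_{ii})$ for a
principal series and $P(X)=(X_{22}+\sI X_{21})^\kappa$ for $D_{(\nu,\kappa)}$.
In both cases $P(b)=\prod_ip_{d_i}(b_{ii})$ for $b\in B_n$. Let
$\eta=\sum_\tau(\dim\tau)\,\overline{\tr\tau}$, where $\tau$ runs over the
$K_n$-types in the span of the right translates of $\Psi_0$ by $K_n$. Then
$\int_{K_n}\Psi_0(Xk)\eta(k)\,dk=\Psi_0(X)$. The formula
\[
f(bk)=\mu(b)\int_{B_n\cap K_n}\mu(m)^{-1}\eta(mk)\,dm
\qquad(b\in B_n,\ k\in K_n)
\]
defines a $K_n$-finite vector of the principal series. In the case of
$D_{(\nu,\kappa)}$, only the $SO(2)$-weights $\pm\kappa$ occur in $\eta$, and
hence in $f$. So $f\in V_\Pi$ in both cases.

Write $dh=db\,dk$ with the left Haar measure
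$db=\prod_i|b_{ii}|_F^{i-n}d^\times b_{ii}\prod_{i<j}db_{ij}$. The
substitutions $k\to m^{-1}k$ and $b\to bm$ remove the integral over $m$, and
we get
\[
(T_s(\Psi_0)f)(1_n)=\int_{B_n}\Psi_0(b)\mu(b)|\det b|_F^{s+(n-1)/2}\,db .
\]
The integrals over the $b_{ij}$ with $i<j$ are positive constants, and the
integral over $b_{ii}$ is \eqref{eq:tate} for $(\nu_i,d_i)$. After rescaling
$f$, we thus have $(T_s(\Psi_0)f)(1_n)=L(s,\Pi)$.

By Lemma \ref{lem:density}, there are $\alpha,\beta\in\cA_n$ with
$\Pi(\beta)v=f$ and $\Pi(\alpha)w=w(1_n)v$ for all $w\in U_{\Psi_0}$. By (a)
and (b), there is $\Psi\in\cS_{n,n}$ with
\[
T_s(\Psi)v=\Pi(\alpha)T_s(\Psi_0)f=L(s,\Pi)\,v .
\]
Applying $\lambda\circ\Pi(g)$ gives the assertion.
\end{proof}

\section{Whittaker functions on $GL(n+1,F)$}\label{sec:lift}

Let $\Pi=\Pi_0\boxplus\chi$ be an irreducible representation of $G_{n+1}$.
Fix $W=W_v\in\Wh(\Pi_0,\psi)$ and $\Phi\in\cS_{n,n+1}$. Following
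\cite[\S7]{J09}, for $h\in G_n$ and $g\in G_{n+1}$ we put
\begin{align}
\theta_\Phi(h,g)&=\int_{F^n}\Phi\bigl(h^{-1}(1_n,x)g\bigr)\psi(-x_n)\,dx,\notag\\
W^\Phi(g)&=\chi_{n/2}(g)\int_{G_n}\theta_\Phi(h,g)W(h)\chi_{(n+1)/2}(h)^{-1}\,dh,
\label{eq:lift}
\end{align}
where $x$ is a column vector. The substitution $x\to hx$ gives
\begin{equation}\label{eq:theta}
\theta_\Phi(h,g)=|\det h|_F\,\Phi_g(h^{-1},e_nh),\qquad
\Phi_g(X,y)=\int_{F^n}\Phi((X,x)g)\psi(-yx)\,dx .
\end{equation}

\begin{lem}\label{lem:bound}
For every $p\ge0$, there is $p'\geq0$ such that
\[
\int_{G_n}|\theta_\Phi(h,g)W(h)|\,\|h\|^p\,dh\ll\|g\|^{p'}\qquad(g\in G_{n+1}).
\]
\end{lem}

\begin{proof}
Write $h=uak$ and $\rho=(1+|h^{-1}|)\xi(a)$. Each Schwartz seminorm of $\Phi_g$
is bounded by a constant times a power of $\|g\|$, and $|e_nh|=a_n$. By
\eqref{eq:decay} and \eqref{eq:theta}, for every $j$ there is $p'$ with
\[
\theta_\Phi(h,g)W(h)\ll\|g\|^{p'}|\det a|_F\,\|a\|^r\rho^{-j}.
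\]
We have $a_i\le\xi(a)$ and $a_i^{-1}\le|h^{-1}|$, and Cramer's rule gives
$|h|\ll|h^{-1}|^{n-1}\det a$. Hence $\|a\|\ll\rho$ and $\|h\|\ll\rho^n$. As a
large negative power of $\|h\|$ is integrable on $G_n$, it suffices to take
$j$ large.
\end{proof}

We recall the theorem on Jacquet integrals
\cite[Theorems 15.4.1 and 15.6.7]{W92}. Restriction to $K_{n+1}$ identifies the
$K_{n+1}$-finite vectors of $\Pi_0\boxplus\chi_t$ $(t\in\bC)$ with a space
$\cI$ independent of $t$. Let $f_t$ be the vector corresponding to $f\in\cI$,
and let $\lambda$ be the Whittaker functional of $\Pi_0$. Then
\[
J_t(f)(g)=\int_{F^n}\lambda\Bigl(f_t\Bigl(
\begin{pmatrix}1_n&x\\0&1\end{pmatrix}g\Bigr)\Bigr)\psi(-x_n)\,dx
\]
converges for $\re(t)\gg0$ and extends to an entire function of $t$. For every
$t$, the extension is the Whittaker function of $f_t$ for a non-zero continuous
Whittaker functional on $\Pi_0\boxplus\chi_t$. In particular, $J_0$ is a
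bijection from $\cI$ onto $\Wh(\Pi,\psi)$.

The next statement is essentially in \cite[\S7]{J09}. Chen and Cheng \cite{CC}
obtain it from the theta correspondence.

\begin{prop}\label{prop:lift}
The function $W^\Phi$ belongs to $\Wh(\Pi,\psi)$.
\end{prop}

\begin{proof}
Let $W^\Phi_t$ be \eqref{eq:lift} with $\chi_t$ in place of $\chi$. By Lemma
\ref{lem:bound}, $W^\Phi_t(g)$ is entire in $t$. For $\re(t)\gg0$, the Godement
section
\[
\varphi_t(g)=\chi_{t+n/2}(g)\int_{G_n}\Phi((h,0)g)\,\chi_{t+(n+1)/2}(h)\,
\Pi_0(h^{-1})v\,dh
\]
converges in $H_{\Pi_0}$ by \eqref{eq:conv1}, and satisfies \eqref{eq:ind} for
$\chi_t$. Since $\Phi$ is right $K_{n+1}$-finite, so is $\varphi_t$, with
$K_{n+1}$-types in a finite set independent of $t$. Its values on $K_{n+1}$
span a finite dimensional $K_n$-stable space, so they lie in $V_{\Pi_0}$.
Thus $\varphi_t|_{K_{n+1}}$ lies in a fixed finite dimensional subspace of
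$\cI$. Let $f^1,\dots,f^m$ be a basis of this subspace.

Insert $\varphi_t$ in the Jacquet integral. For $\re(t)\gg0$ the double
integral converges absolutely, by the substitution $x\to h^{-1}x$ and
\eqref{eq:conv1}. Replacing $h$ by $h^{-1}$, we get
$J_t(\varphi_t|_{K_{n+1}})=W^\Phi_t$. So the $m+1$ functions
$W^\Phi_t,J_t(f^1),\dots,J_t(f^m)$ are linearly dependent for $\re(t)\gg0$.
The determinant of their values at any $m+1$ points is entire in $t$, and
therefore vanishes identically. Hence they are also linearly dependent at
$t=0$. Since the $J_0(f^i)$ are linearly independent, $W^\Phi$ lies in their span.
\end{proof}

\part{Archimedean zeta integrals for $GL(3)\times GL(2)$}\label{part:2}

\section{Preliminaries}

\subsection{The local zeta integrals and the main theorem}

Let $W\in\Wh(\Pi,\psi)$ and $W'\in\Wh(\Pi',\overline\psi)$. The zeta integrals
for $G_{n+1}\times G_n$ and for $G_n\times G_n$ are
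\begin{align*}
Z(s,W,W')&=\int_{N_n\backslash G_n}W(\iota(g))W'(g)|\det g|_F^{s-1/2}\,dg,\\
Z(s,W,W',\phi)&=\int_{N_n\backslash G_n}W(g)W'(g)\phi(e_ng)|\det g|_F^{s}\,dg
\qquad(\phi\in\cS_{1,n}).
\end{align*}
For $G_n\times G_{n+1}$ we use $Z(s,W',W)$. If $Q(g)$ is $W(\iota(g))$ or
$W(g)\phi(e_ng)$, then \eqref{eq:decay} gives $Q(ak)\ll\|a\|^r\xi(a)^{-j}$ for
every $j$. By \eqref{eq:xi},
\begin{equation}\label{eq:conv2}
\int_{A_n}\int_{K_n}|Q(ak)|\,\|a\|^{p}|\det a|_F^\sigma\,dk\,da<\infty
\end{equation}
when $\sigma$ is large in terms of $r+p$. So the zeta integrals converge
absolutely in a right half-plane depending only on $\Pi$ and $\Pi'$. There they
define continuous bilinear forms on $V_\Pi^\infty\times V_{\Pi'}^\infty$.
All identities below are meant for $\re(s)\gg0$.

\begin{thm}\label{thm:main}
Let $\Pi$ and $\Pi'$ be irreducible generalized principal series
representations of $G_3$ and $G_2$. Let $\ell$ be a linear form on a finite
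dimensional subspace $U$ of $\Wh(\Pi',\overline\psi)$. Then there is
$W\in\Wh(\Pi,\psi)$ such that
\begin{equation}\label{eq:main}
Z(s,W,W')=\ell(W')\,L(s,\Pi\times\Pi')\qquad(W'\in U).
\end{equation}
\end{thm}

The theorem in the introduction is the case $U=\bC W'$, $\ell(W')=1$.

\begin{rem}
Suppose that $U$ is $K_2$-stable. Choose a solution $W(\ell)$ of
\eqref{eq:main} which is linear in $\ell\in U^*$, and replace it by
$\int_{K_2}\Pi(\iota(k))W(k^{-1}\ell)\,dk$. Then \eqref{eq:main} still holds,
and $\ell\mapsto W(\ell)$ is a $K_2$-homomorphism. So the equivariant form of
the identity, given in \cite[Chapters 9 and 10]{HIM} for one $K_2$-type of
$\Pi'$, holds for every $K_2$-type.
\end{rem}

\subsection{Reduction to finite sums}

Let $\Pi$ and $\Pi'$ be representations of $G_m$ and $G_n$ with $|m-n|\le1$.
Let $\cZ(\Pi,\Pi')$ be the $\bC$-span of their zeta integrals, regarded as
functions of $s$ for $\re(s)\gg0$. We call $(\Pi,\Pi')$ \emph{good} if
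$L(s,\Pi\times\Pi')\in\cZ(\Pi,\Pi')$ for both signs $\varepsilon$. This
condition is symmetric in $\Pi$ and $\Pi'$.

\begin{lem}\label{lem:single}
The conclusion of Theorem \ref{thm:main} holds for every good pair
$(\Pi,\Pi')$ of representations of $G_{n+1}$ and $G_n$.
\end{lem}

\begin{proof}
The algebra $\cA_n$ acts on $\Wh(\Pi',\overline\psi)$. It also acts on
$\Wh(\Pi,\psi)$, through $\iota$ and its differential. The bilinear form
$Z(s,\cdot,\cdot)$ on smooth vectors is invariant under simultaneous right
translation by $\iota(g)$ and $g$ when $|\det g|_F=1$. Applying this to $K_n$
and differentiating it along $\mathfrak{sl}(n,F)$, we obtain
\[
Z(s,\alpha^\vee W,W')=Z(s,W,\alpha W')\qquad(\alpha\in\cA_n).
\]
Here $\alpha\mapsto\alpha^\vee$ is the anti-automorphism of $\cA_n$ with
$k^\vee=k^{-1}$ for $k\in K_n$ and $Y^\vee=-Y$ for $Y\in\mathfrak{sl}(n,F)$.

Write $L(s,\Pi\times\Pi')=\sum_iZ(s,W_i,W_i')$. By Lemma \ref{lem:density},
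there are $\alpha_i\in\cA_n$ with $\alpha_iW'=\ell(W')W_i'$ for all $W'\in U$.
Then $W=\sum_i\alpha_i^\vee W_i$ satisfies \eqref{eq:main}.
\end{proof}

\section{The calculation for $\Pi=\Pi_0\boxplus\chi$}\label{sec:rec}

\begin{prop}\label{prop:rec}
Let $\Pi=\Pi_0\boxplus\chi$ be an irreducible representation of $G_{n+1}$. Let
$\Pi'$ be an irreducible principal series or essentially discrete series
representation of $G_n$ or $G_{n+1}$. If $(\Pi_0,\Pi')$ is good, then so is
$(\Pi,\Pi')$.
\end{prop}

\begin{proof}
By \eqref{eq:Lmult}, it suffices to prove
\begin{equation}\label{eq:incl}
L(s,\Pi'\times\chi)\,\cZ(\Pi_0,\Pi')\subset\cZ(\Pi,\Pi').
\end{equation}
Let $W\in\Wh(\Pi_0,\psi)$ and $W'\in\Wh(\Pi',\overline\psi)$, and let $\Psi$
be the function given by Proposition \ref{prop:eigen} for $W'$ and $\chi$.
By Proposition \ref{prop:lift}, $W^\Phi\in\Wh(\Pi,\psi)$ for all
$\Phi\in\cS_{n,n+1}$.

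\medskip\noindent
\textbf{Case 1:} $\Pi'$ is a representation of $G_n$.
Given $\phi\in\cS_{1,n}$, take $\phi_1\in\cS_{n,1}$ with
$\widehat{\phi_1}=\phi$, and put $\Phi(X,x)=\Psi(X)\phi_1(x)$. By
\eqref{eq:theta}, we have
$\theta_\Phi(h,\iota(g))=|\det h|_F\Psi(h^{-1}g)\phi(e_nh)$. The substitution
$h\to gh^{-1}$ in \eqref{eq:lift} gives
\[
W^\Phi(\iota(g))=|\det g|_F^{1/2}\int_{G_n}W(gh^{-1})\phi(e_ngh^{-1})
\Psi(h)\chi_{(n-1)/2}(h)\,dh .
\]
We insert this in $Z(s,W^\Phi,W')$ and substitute $g\to gh$. The result is
\[
\int_{N_n\backslash G_n}W(g)\phi(e_ng)|\det g|_F^s
\int_{G_n}W'(gh)\Psi(h)\chi_{s+(n-1)/2}(h)\,dh\,dg .
\]
Since $W'(akh)\ll\|a\|^r\|h\|^r$ for some $r$, this double integral converges
absolutely by \eqref{eq:conv1} and \eqref{eq:conv2}, which justifies the
computation. By the choice of $\Psi$,
\[
Z(s,W^\Phi,W')=L(s,\Pi'\times\chi)\,Z(s,W,W',\phi),
\]
and \eqref{eq:incl} follows.

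\medskip\noindent
\textbf{Case 2:} $\Pi'$ is a representation of $G_{n+1}$.
Separating the last row, we write $\Psi$ as a finite sum of functions
\[
\Psi_i\begin{pmatrix}X\\y\end{pmatrix}=\Phi_i(X)\phi_i(y)
\qquad(\Phi_i\in\cS_{n,n+1},\ \phi_i\in\cS_{1,n+1}).
\]
Each $u'\in N_{n+1}$ is uniquely
$\iota(u)^{-1}\bigl(\begin{smallmatrix}1_n&x\\0&1\end{smallmatrix}\bigr)$ with
$u\in N_n$ and $x\in F^n$. Hence
\[
\phi_i(e_{n+1}g)\int_{N_n}\theta_{\Phi_i}(uh,g)\psi(u)\,du
=\int_{N_{n+1}}\Psi_i(\iota(h)^{-1}u'g)\overline\psi(u')\,du'.
\]
Denote this function by $\Theta_i(h,g)$. By \eqref{eq:lift}, the integral
$Z(s,W^{\Phi_i},W',\phi_i)$ equals
\[
\int_{N_n\backslash G_n}W(h)\chi_{(n+1)/2}(h)^{-1}
\int_{N_{n+1}\backslash G_{n+1}}\Theta_i(h,g)W'(g)\chi_{s+n/2}(g)\,dg\,dh .
\]
Here we have interchanged the integrals over $g$ and $h$. This is allowed by
Lemma \ref{lem:bound} and by \eqref{eq:conv2} for $Q(g)=W'(g)\phi_i(e_{n+1}g)$.
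For fixed $h$, the inner integral unfolds to
\[
\int_{G_{n+1}}\Psi_i(\iota(h)^{-1}g)W'(g)\chi_{s+n/2}(g)\,dg
=\chi_{s+n/2}(h)\int_{G_{n+1}}W'(\iota(h)g)\Psi_i(g)\chi_{s+n/2}(g)\,dg .
\]
By \eqref{eq:conv1}, this converges absolutely in a half-plane independent of
$h$. By the choice of $\Psi$, its sum over $i$ is
$\chi_{s+n/2}(h)L(s,\Pi'\times\chi)W'(\iota(h))$. Therefore
\[
\sum_iZ(s,W^{\Phi_i},W',\phi_i)=L(s,\Pi'\times\chi)\,Z(s,W',W),
\]
and \eqref{eq:incl} follows in this case too.
\end{proof}

\section{The calculation in low rank}

\begin{lem}\label{lem:base}
If each of $\Pi$ and $\Pi'$ is a character of $F^\times$ or an essentially
discrete series representation, then $(\Pi,\Pi')$ is good.
\end{lem}

\begin{proof}
For two characters this is \eqref{eq:tate}. By symmetry, we may now assume
$F=\bR$ and $\Pi=D_{(\nu,\kappa)}$. Put
$k_\theta=\bigl(\begin{smallmatrix}\cos\theta&\sin\theta\\
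-\sin\theta&\cos\theta\end{smallmatrix}\bigr)$, and take a non-zero
$W\in\Wh(\Pi,\psi)$ with $W(gk_\theta)=e^{\sI\varepsilon\kappa\theta}W(g)$.
Since the weight $\varepsilon(\kappa-2)$ does not occur in $\Pi$, the function
$W$ is killed by $E_{1,1}-E_{2,2}-\varepsilon\sI(E_{1,2}+E_{2,1})$. For
$w(y)=W(\diag(y,1))$ this says
$y\,dw/dy=(\nu+\kappa/2-2\pi y)w$. As $W$ has moderate growth, after
rescaling we have the classical formula
\[
w(y)=y^{\nu+\kappa/2}e^{-2\pi y}\quad(y>0),\qquad w(y)=0\quad(y<0).
\]
If $\Pi'=\omega_{(\nu',d)}$, it follows that
\[
Z(s,W,\omega_{(\nu',d)})=\int_0^\infty y^{s+\nu+\nu'+(\kappa-1)/2}e^{-2\pi y}
\,\frac{dy}y=\tfrac12L(s,\Pi\times\Pi').
\]

Finally let $\Pi'=D_{(\nu',\kappa')}$, where by symmetry $\kappa\ge\kappa'$.
Let $W'\in\Wh(\Pi',\overline\psi)$ be the analogous function, of weight
$-\varepsilon\kappa'$, and put
$\phi(z)=(z_2+\varepsilon\sI z_1)^{\kappa-\kappa'}e^{-\pi|z|^2}$. The integrand
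of $Z(s,W,W',\phi)$ is right $SO(2)$-invariant and vanishes for $\det g<0$. Put
\[
s_1=s+\nu+\nu'+\tfrac{\kappa+\kappa'-2}2,\qquad
s_2=s+\nu+\nu'+\tfrac{\kappa-\kappa'}2 .
\]
In the coordinates $g=\diag(y_1y_2,y_2)k_\theta$, the measure is a constant
times $y_1^{-2}y_2^{-1}dy_1\,dy_2\,d\theta$. So $Z(s,W,W',\phi)$ is a positive
constant times
\[
\int_0^\infty y_1^{s_1}e^{-4\pi y_1}\frac{dy_1}{y_1}
\int_0^\infty y_2^{2s_2}e^{-\pi y_2^2}\frac{dy_2}{y_2}
=2^{-\kappa'-2}\,\Gamma_\bC(s_1)\Gamma_\bC(s_2),
\]
and $\Gamma_\bC(s_1)\Gamma_\bC(s_2)=L(s,\Pi\times\Pi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A representation of $G_2$ is either essentially discrete or of the form
$\Pi_0\boxplus\chi$ with $\Pi_0$ a character. We go up in three steps.

Every pair for $G_2\times G_1$ is good. Indeed, Lemma \ref{lem:base} applies
directly if $\Pi$ is essentially discrete. Otherwise it applies to
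$(\Pi_0,\Pi')$, and we use Proposition \ref{prop:rec}.

Every pair for $G_2\times G_2$ is good. If both representations are essentially
discrete, this is Lemma \ref{lem:base}. Otherwise we may assume
$\Pi=\Pi_0\boxplus\chi$ by symmetry, and we use the previous step and
Proposition \ref{prop:rec}.

Since $3$ is odd, a representation $\Pi$ of $G_3$ has a character among its
blocks. So $\Pi\simeq\Pi_0\boxplus\chi$ with $\Pi_0$ a representation of $G_2$.
By the previous step and Proposition \ref{prop:rec}, every pair for
$G_3\times G_2$ is good. Lemma \ref{lem:single} now gives the theorem.
\end{proof}

\appendix

\section{Archimedean zeta integrals for $GL(n+1)\times GL(n)$}

\begin{thm}
Let $n\ge1$, and let $\Pi$ and $\Pi'$ be irreducible generalized principal
series representations of $G_{n+1}$ and $G_n$. Then the conclusion of Theorem
\ref{thm:main} holds. In particular, for every non-zero
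$W'\in\Wh(\Pi',\overline\psi)$, there is $W\in\Wh(\Pi,\psi)$ with
$Z(s,W,W')=L(s,\Pi\times\Pi')$.
\end{thm}

\begin{proof}
Jacquet \cite[Theorem 2.7 (i)]{J09} proved that there are finitely many
$W_i\in\Wh(\Pi,\psi)$ and $W_i'\in\Wh(\Pi',\overline\psi)$ with
$\sum_iZ(s,W_i,W_i')=L(s,\Pi\times\Pi')$. Thus $(\Pi,\Pi')$ is good, and Lemma
\ref{lem:single} applies.
\end{proof}

\begin{rem}
For two principal series, and hence always when $F=\bC$, Jacquet's theorem is
not needed. Starting from \eqref{eq:tate}, Proposition \ref{prop:rec} shows by
induction on $m+n$ that every pair of irreducible principal series
representations of $G_m$ and $G_n$ with $|m-n|\le1$ is good.
\end{rem}

\end{document}
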